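# A short proof of the Konev–Pergamenshchikov oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konev and Pergamenshchikov proved an oracle inequality for penalized selection among arbitrary projective estimators, under Gaussian noise with unknown correlation. We derive it, with the same penalty and constants, from one Gaussian integral and the fact that a sum of positive terms is at least as large as each of its terms. The proof uses no concentration inequality and estimates no probability. It gives a stronger inequality, which holds pathwise and has leading constant 5/3 instead of 3.

## 1. The theorem

Let $\mathcal X$ be the Hilbert space of 1-periodic functions that are square integrable on $[0,1]$, with $\langle x,u\rangle=\int_0^1xu$. Let $(\phi_j)_{j\ge1}$ be an orthonormal system in $\mathcal X$. For an integer $n\ge1$ and an unknown $S\in\mathcal X$, we observe
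$$dy_t=S(t)\,dt+d\xi_t,\qquad 0\le t\le n .$$
Put $\zeta_j=n^{-1/2}\int_0^n\phi_j\,d\xi$. The assumption on the noise is:

**(C)** For each $k$, the vector $(\zeta_1,\dots,\zeta_k)$ is centred Gaussian, and the eigenvalues of its covariance matrix are at most a known constant $\lambda^*>0$.

In [KP] these matrices are also assumed to be nonsingular. We do not need this.

Let $\mathcal M$ be a finite family of finite subsets of $\mathbb N$. For $m\in\mathcal M$, let $D_m=\operatorname{span}\{\phi_j:j\in m\}$ and $d_m=\dim D_m$, and fix a weight $l_m\ge1$. Let $z$ be the largest root of $\ln z=z-2$. Then
$$3<z<4,$$
because $t-2-\ln t$ increases for $t>1$, is negative at $3$ and is positive at $4$. Define
$$\sigma^2=\frac{\lambda^*}{n},\qquad l^*=\sum_{m\in\mathcal M}e^{-l_md_m},\qquad P(m)=\frac{4z^2\sigma^2}{z-1}\,l_md_m .$$

For each $m$, let $\tilde S_m$ be an **arbitrary** estimator with values in $D_m$. The selected index $\tilde m$ is a measurable minimizer of $\gamma_n(\tilde S_m)+P(m)$, where
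$$\gamma_n(x)=\|x\|^2-\frac2n\int_0^nx(t)\,dy_t .$$

**Theorem A** ([KP, Theorem 1]). *Under (C),*
$$\mathbf E\|\tilde S_{\tilde m}-S\|^2\le\min_{m\in\mathcal M}\Big\{3\,\mathbf E\|\tilde S_m-S\|^2+16z\sigma^2l_md_m\Big\}+\frac{16z\sigma^2}{z-1}\,l^* .$$

We obtain it from the following stronger statement. Put
$$\beta=\frac{8z\sigma^2}{z-1}.$$

**Theorem 1.** *Under (C), there is a random variable $W>0$ with $\mathbf EW\le2l^*$, not depending on the choice of estimators, such that almost surely*
$$\|\tilde S_{\tilde m}-S\|^2\le\min_{m\in\mathcal M}\Big\{\tfrac53\|\tilde S_m-S\|^2+\tfrac83P(m)\Big\}+\tfrac83\,\beta\ln W. \tag{1}$$

Section 2 is the entire proof of both theorems. Section 3 compares it with earlier proofs. Section 4 gives by-products, which are not needed for Theorem A.

## 2. The proof

**Notation.** Choose $k$ so that every $m\in\mathcal M$ lies in $\{1,\dots,k\}$, and put $\varepsilon=n^{-1/2}\sum_{j\le k}\zeta_j\phi_j$. By (C) and Bessel's inequality, $\langle\varepsilon,u\rangle$ is centred Gaussian with variance at most $\sigma^2\|u\|^2$. Hence
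$$\mathbf E\,e^{\langle\varepsilon,u\rangle}\le e^{\sigma^2\|u\|^2/2}\qquad(u\in\mathcal X).\tag{2}$$
For $x\in D_m$, periodicity gives $\gamma_n(x)=\|x\|^2-2\langle S+\varepsilon,x\rangle$. Adding $\|S\|^2+2\langle\varepsilon,S\rangle$, which does not depend on $x$, shows that $\tilde m$ minimizes $\Gamma(\tilde S_m)+P(m)$, where
$$\Gamma(x)=\|x-S\|^2-2\langle\varepsilon,x-S\rangle .$$
Let $\varepsilon_m$ be the orthogonal projection of $\varepsilon$ onto $V_m=D_m+\mathbb RS$, and define
$$W=\sum_{m\in\mathcal M}\exp\frac{4\|\varepsilon_m\|^2-P(m)}{\beta}.$$

**The mean of $W$.** Let $g$ be a standard Gaussian vector in $V_m$, independent of $\varepsilon$, and let $0<t<1$. Average $e^{\sqrt t\langle\varepsilon,g\rangle/\sigma}$ in the two possible orders. By Tonelli's theorem and (2),
$$\mathbf E\,e^{t\|\varepsilon_m\|^2/(2\sigma^2)}=\mathbf E\,e^{\sqrt t\langle\varepsilon,g\rangle/\sigma}\le\mathbf E\,e^{t\|g\|^2/2}\le(1-t)^{-(d_m+1)/2}.\tag{3}$$
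The last step holds because $g$ has at most $d_m+1$ coordinates, each contributing a factor $(1-t)^{-1/2}$.

Take $t=1-1/z$, so that $t/(2\sigma^2)=4/\beta$. Since $P(m)/\beta=zl_md_m/2$ and $z=e^{z-2}\le e^{(z-2)l_m}$,
$$\mathbf EW\le\sum_m z^{(d_m+1)/2}e^{-zl_md_m/2}\le\sqrt z\,\sum_me^{-l_md_m}\le2l^* .$$

**The pathwise inequality.** Each term of $W$ is at most $W$, so $4\|\varepsilon_m\|^2\le P(m)+\beta\ln W$. If $x\in D_m$, then $x-S\in V_m$. Using $2ab\le4a^2+b^2/4$, we get, simultaneously for all $m$ and all $x\in D_m$,
$$\big|\Gamma(x)-\|x-S\|^2\big|\le2\|\varepsilon_m\|\,\|x-S\|\le\tfrac14\|x-S\|^2+P(m)+\beta\ln W.\tag{4}$$
Apply (4) to both sides of the inequality that defines $\tilde m$. For every $m$,
$$\begin{aligned}
\tfrac34\|\tilde S_{\tilde m}-S\|^2-\beta\ln W&\le\Gamma(\tilde S_{\tilde m})+P(\tilde m)\\
&\le\Gamma(\tilde S_m)+P(m)\\
&\le\tfrac54\|\tilde S_m-S\|^2+2P(m)+\beta\ln W .
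\end{aligned}\tag{5}$$
This is (1), and Theorem 1 is proved. ∎

**Deduction of Theorem A.** Since $z>3$, we have $z/(z-1)<3/2$, so $\frac83P(m)\le16z\sigma^2l_md_m$. Also $\frac83\ln W\le\frac83\,W/e\le W$. The last term of (1) therefore has mean at most $2\beta l^*=16z\sigma^2l^*/(z-1)$. Take expectations in (1) and use $5/3\le3$. ∎

## 3. Earlier proofs, and what is new

### Known results

The underlying result is due to Birgé and Massart [BM]. For least squares estimators in Gaussian white noise, they prove an oracle inequality whenever
$$\operatorname{pen}(m)\ge K\sigma^2\big(\sqrt{d_m}+\sqrt{2\Delta_m}\big)^2,\qquad K>1,\qquad\Sigma:=\sum_me^{-\Delta_m}<\infty,\tag{6}$$
where the $\Delta_m\ge0$ are weights. Their proof applies Gaussian concentration to a normalized noise process attached to each pair of models.

Theorem A follows the scheme of Fourdrinier and Pergamenshchikov [FP], which allows arbitrary projective estimators. Its proof in [KP] also works with pairs of models, and obtains the deviation bound from a determinant computation.

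The closest other results are these.

- Baraud, Giraud and Huet [BGH] select among arbitrary estimators under independent Gaussian noise of unknown variance. They use a different criterion, with a penalty defined implicitly through chi-square variables.
- Caron, Dedecker and Michel [CDM] extend the method of [BM] to least squares estimators under correlated Gaussian noise.
- Massart and Rivoirard [MR] give a deliberately streamlined account for Rademacher noise. It uses pairs of models and a concentration inequality derived from Marton's transportation inequality.

The simplest earlier arguments I know are the textbook ones: Giraud's proof of the Birgé–Massart theorem [G, Theorem 2.2], and the analysis of the BIC estimator by Rigollet and Hütter [RH]. Both concern least squares estimators, so neither states Theorem A. Both pass through tail probabilities. In [G], the maximum over models is bounded by a sum of positive parts. The tail of each is then bounded by Gaussian concentration and integrated.

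### Credit

The ingredients of Section 2 are classical.

- Adjoining the signal to each model and splitting the cross term by Young's inequality is the device used in [G].
- The Gaussian averaging in (3) is used for quadratic forms by Hsu, Kakade and Zhang [HKZ].
- Bounding a maximum by the logarithm of a sum of exponentials is the standard proof of maximal inequalities [BLM, §2.5]. Weighted exponential sums over models also underlie minimum description length theory [BC].

### The simplification

The contribution here is the proof of Theorem A assembled from these ingredients, together with the pathwise bound (1). The single variable $W$ replaces the passage from exponential moments to tails and back to expectations. The two-sided estimate (4) treats the selected estimator and its competitor alike, so no property of either is needed beyond membership in its model.

| | [KP] | [G] | Section 2 |
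|---|---|---|---|
| Estimators | arbitrary | least squares | arbitrary |
| Noise | correlated Gaussian, nonsingular | white Gaussian | only (2) is used |
| Cross term | normalized process on pairs of models | separate arguments for the two estimators | (4), for both |
| Probabilistic input | determinant formula and Chernoff bound | Gaussian concentration theorem | the integral (3) |
| Uniformity over models | union bound at every deviation level | sum of positive parts | a term is at most the sum |
| Passage to the mean | tail integration lemma | integration of each tail | linearity |

The steps removed have not been moved into citations: Section 2 invokes no result from any of the references.

## 4. By-products

### 4.1 Stronger forms of Theorem A

Jensen's inequality gives $\mathbf E\ln W\le\ln(2l^*)$. Hence (1) yields
$$\mathbf E\|\tilde S_{\tilde m}-S\|^2\le\mathbf E\min_m\Big\{\tfrac53\|\tilde S_m-S\|^2+\tfrac83P(m)\Big\}+\tfrac83\,\beta\ln(2l^*).$$
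The minimum is now inside the expectation, and the remainder is logarithmic in $l^*$ rather than linear.

By Markov's inequality, for $0<\delta<1$, inequality (1) holds with $2l^*/\delta$ in place of $W$ with probability at least $1-\delta$.

Finally, the proof uses the law of $\varepsilon$ only through (2). These conclusions therefore hold for any noise satisfying (2), Gaussian or not.

### 4.2 The full range of Birgé–Massart penalties

The penalty of [KP] has a large constant, but the method does not depend on this. Letting $t$ in (3) vary with $m$ covers every $K>1$ in (6).

**Theorem 2.** *Let $Y=S+\varepsilon$ in a Euclidean space, where $\varepsilon$ satisfies (2). Let $(D_m)$ be a finite family of subspaces of dimensions $d_m$, and let $\tilde S_m\in D_m$ be arbitrary estimators. Assume (6), and let $\tilde m$ minimize $\|Y-\tilde S_m\|^2+\operatorname{pen}(m)$. Put $\theta=K^{-1/2}$ and $\eta=(1-\theta)/2$. Then there is a random variable $W\ge1$ with $\mathbf EW\le1+\eta^{-1/2}\Sigma$ such that*
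$$(1-\theta)\|\tilde S_{\tilde m}-S\|^2\le\min_m\Big\{(1+\theta)\|\tilde S_m-S\|^2+2\operatorname{pen}(m)\Big\}+\frac{4\sigma^2}{\theta\eta}\ln W .$$

*Proof.* Define $\Gamma$ and $\varepsilon_m$ as in Section 2. Since $\Gamma(x)=\|Y-x\|^2-\|\varepsilon\|^2$, the index $\tilde m$ minimizes $\Gamma(\tilde S_m)+\operatorname{pen}(m)$.

Fix $m$ and put $R=\sqrt{d_m}+\sqrt{2\Delta_m}$. Write $\sqrt{2\Delta_m}=qR$ with $q\in[0,1]$, and set $t_m=\theta q+\eta$. Then $1-t_m=\theta(1-q)+\eta$, so
$$\frac{d_m}{1-t_m}+\frac{2\Delta_m}{t_m}=R^2\Big(\frac{(1-q)^2}{1-t_m}+\frac{q^2}{t_m}\Big)\le\frac{R^2}{\theta}\le\frac{\theta\operatorname{pen}(m)}{\sigma^2}.\tag{7}$$
Define
$$W=1+\sum_m\exp\frac{t_m\big(\|\varepsilon_m\|^2-\theta\operatorname{pen}(m)\big)}{2\sigma^2}.$$
By (3), (7) and the inequality $-\ln(1-t)\le t/(1-t)$, the term indexed by $m$ has mean at most
$$(1-t_m)^{-(d_m+1)/2}\exp\Big(-\frac{t_md_m}{2(1-t_m)}-\Delta_m\Big)\le\eta^{-1/2}e^{-\Delta_m}.$$
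This proves the bound on $\mathbf EW$.

Since $t_m\ge\eta$ and $\ln W\ge0$, we have $\|\varepsilon_m\|^2\le\theta\operatorname{pen}(m)+(2\sigma^2/\eta)\ln W$. Using $2ab\le a^2/\theta+\theta b^2$, inequality (4) becomes
$$\big|\Gamma(x)-\|x-S\|^2\big|\le\theta\|x-S\|^2+\operatorname{pen}(m)+\frac{2\sigma^2}{\theta\eta}\ln W\qquad(x\in D_m).$$
Conclude as in (5). ∎

For least squares estimators, $\mathbf E\|\tilde S_m-S\|^2\le\operatorname{dist}(S,D_m)^2+\sigma^2d_m$, because (2) implies $\mathbf E\langle\varepsilon,u\rangle^2\le\sigma^2\|u\|^2$. Taking expectations in Theorem 2 thus gives, in this finite setting, the Birgé–Massart bound
$$\mathbf E\|\tilde S_{\tilde m}-S\|^2\le C(K)\Big(\min_m\big\{\operatorname{dist}(S,D_m)^2+\operatorname{pen}(m)\big\}+\sigma^2\Sigma\Big).$$
Noise with independent, symmetric $\pm\sigma$ coordinates satisfies (2). So the same bound holds for the Rademacher noise of [MR], where it is proved under the stronger requirement $\operatorname{pen}(m)\ge K\sigma^2(\sqrt{d_m}+2\sqrt{2\Delta_m})^2$.
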